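\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Pf}{\mathbb{P}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\mb}{\overline{\mathbf{m}}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Tlim}[1]{\mathbb{T}^{(#1)}_{\theta,\boldsymbol{\mu}}}
\newcommand{\Tn}{T_{n,g_n,\mathbf{p}^n}}

\title{\textbf{Local limits of high genus triangulations\\ with arbitrary boundaries}}
\author{Claude}
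\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the local limits of uniform triangulations of size $n$ and genus $g$, with $g/n\to\theta\in[0,\frac12)$, having any number of boundaries of any perimeters. The root may lie on any prescribed boundary or be a uniform edge, and the limit is explicit. Lions treated the case of total perimeter $o(n)$. He conjectured that his half-plane limit is seen from every long boundary, and that a linear total perimeter leads to a limit with infinitely many infinite faces. We prove the first conjecture. We prove the second whenever $\theta>0$ and the long boundaries have linear total length; the limit seen from a long boundary has a single infinite face in all other cases. The main tool is an inequality, valid in every genus, that transfers perimeter from one boundary to another.
\end{abstract}

\section{Introduction}

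\paragraph{Enumeration of triangulations.}
Planar triangulations with any number of simple disjoint boundaries are counted by a product formula of Krikun \cite{Kri}, which was later proved bijectively in \cite{BF}. In positive genus, triangulations without boundary obey the Goulden--Jackson recursion \cite{GJ}. When the genus is proportional to the size, extracting asymptotics from such recursions is difficult, and the limits of ratios of these numbers were first obtained by probabilistic means \cite{BL}.

\paragraph{Random maps in large genus.}
Large uniform planar triangulations converge locally to the UIPT \cite{AS}. This is the critical member of the family $(\mathbb T_\lambda)$ of Planar Stochastic Hyperbolic Triangulations \cite{Cur,BudHyp}. After the case of one-face maps was settled in \cite{ACCR}, Budzinski and Louf \cite{BL} proved that triangulations with $2n$ faces and genus $\theta n+o(n)$ converge to $\mathbb T_{\lambda(\theta)}$, where
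\begin{equation}\label{eq:BL}
\lambda(\theta)=\frac{h}{(1+8h)^{3/2}},\qquad
\frac{12h}{1+8h}\,\frac{\operatorname{artanh}\sqrt{1-4h}}{\sqrt{1-4h}}=1-2\theta,\qquad h\in(0,\tfrac14].
\end{equation}
Bipartite maps with prescribed degrees are treated in \cite{BL2,BudGen}, provided that the faces stay finite in the limit.

\paragraph{Triangulations of the half-plane.}
Angel and Ray \cite{AR} classified Markovian triangulations of the half-plane. When loops are allowed, the relevant models give a weight $\lambda=h(1+8h)^{-3/2}$ to each inner vertex and a weight $\beta$ to each unit of perimeter. The choice $\beta=8+\frac1h$ gives the hyperbolic triangulation $\mathbb H_\lambda$ of \cite{BudGeo}, and $\beta=32h+4$ gives the subcritical one, $\widetilde{\mathbb H}_\lambda$ (see \cite[Section 2.5]{Lio}).

The closest work to ours is that of Lions \cite{Lio}, in which the total perimeter is $o(n)$. He shows that the limit around a uniform edge is still $\mathbb T_{\lambda(\theta)}$, and identifies the limit seen from a boundary of fixed length. If moreover the average perimeter diverges, he shows that the limit around a \emph{uniform} boundary edge is $\mathbb H_{\lambda(\theta)}$. This is a main input of his study of typical distances \cite{Lio2}. Two conjectures follow \cite[Theorem 1.1]{Lio}. The first is that the root can be put on a prescribed boundary, as soon as its length diverges. The second is that for a total perimeter of order $n$ there is still a local limit, with infinitely many infinite faces. We address both by removing all assumptions on the boundaries.

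\paragraph{Uniform triangulations with boundaries.}
We keep the notation of \cite{Lio}. For $\p=(p_1,\dots,p_\ell)$, put $|\p|=\sum_i p_i$. Consider the maps of genus $g$ with $n+2-2g\ge|\p|$ vertices whose faces are triangles, apart from $\ell$ simple and vertex-disjoint boundaries of perimeters $p_1,\dots,p_\ell$. Each boundary carries a root edge and lies to its right. Loops and multiple edges are allowed. Let $\tau_\p(n,g)$ be the number of these maps and let $T_{n,g,\p}$ be a uniform one. If $\ell=0$, the maps are rooted at an oriented edge. We assume that
\begin{equation}\label{eq:A}
\frac{g_n}{n}\to\theta\in[0,\tfrac12),\qquad \frac{|\p^n|}{n}\to\alpha,\qquad \frac{\#\{i:p_i^n=j\}}{n}\to\mu_j\quad(j\ge1).
\end{equation}
Every sequence with $\limsup g_n/n<\frac12$ has a subsequence of this form. Set
\[
\mu_0=1-2\theta-\alpha,\qquad \mu_\infty=\alpha-\sum_{j\ge1}j\mu_j,\qquad \eta=6\theta+2\alpha+3\sum_{j\ge0}\mu_j .
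\]
These are the densities of inner vertices, of edges on long boundaries, and of all edges. Sums over $j$ never include $j=\infty$.

The limit is governed by a single equation. With $(a)_d=a(a+1)\cdots(a+d-1)$, let
\[
F_j(x)=\sum_{d\ge0}\frac{(j+\frac12)_d}{(\frac32)_d}\,x^d,\qquad U(x)=\sum_{j\ge0}\frac{\mu_j}{F_j(x)}.
\]
For instance $F_0(x)=\operatorname{artanh}(\sqrt x)/\sqrt x$ and $F_1(x)=1/(1-x)$. Let $x\in[0,1)$ be the solution of
\begin{equation}\label{eq:x}
2U(x)+\frac{2\alpha+U(x)}{1-x}=\eta .
\end{equation}
By Lemma~\ref{lem:x}, it exists, is unique, and is positive if and only if $\theta>0$. We then define
\begin{equation}\label{eq:param}
R=\frac{\eta}{\eta-2U(x)},\qquad \beta=\frac{4R}{1-x},\qquad c_j=4\eta\binom{2j}{j}R^{j+\frac12}F_j(x),\qquad q_j=\frac{\mu_j}{c_j},
\end{equation}
as well as
\[
C_j=jc_j,\qquad \kappa=\frac{\mu_\infty\beta\sqrt x}{2\eta\sqrt R}.
\]
From these numbers, Section~\ref{sec:infinite} builds infinite planar triangulations $\Tlim p$, rooted on a boundary of perimeter $p\in\{1,2,\dots,\infty\}$. In $\Tlim\infty$, the third vertex of the root triangle is an inner vertex with probability $q_0\beta$. It lies on another boundary of perimeter $j$ with probability $q_j\beta^{j+1}$, and on another \emph{infinite} boundary with probability $\kappa$. Otherwise it lies on the root boundary.

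\begin{theorem}\label{thm:boundary}
Assume \eqref{eq:A} and $p_1^n\to p\in\{1,2,\dots,\infty\}$. Let $e_1^n$ be the root of the first boundary. Then, for the local topology,
\[
(\Tn,e^n_1)\xrightarrow{(d)}\Tlim p .
\]
If $\theta>0$ and $\mu_\infty>0$, the limit almost surely has infinitely many infinite faces. If $\theta=0$ or $\mu_\infty=0$, then $\Tlim\infty$ has exactly one infinite face.
\end{theorem}

If the number $\ell_n$ of boundaries is $o(n)$, then $\mu_\infty=\alpha$ and \eqref{eq:x} reads
\[
\frac{2\alpha}{1-x}+(1-2\theta-\alpha)\,\frac{3-2x}{1-x}\,\frac{\sqrt x}{\operatorname{artanh}\sqrt x}=3-\alpha .
\]
This case contains the two conjectures of \cite{Lio}.

\begin{corollary}\label{cor}
Assume \eqref{eq:A}, $\ell_n=o(n)$ and $p_1^n\to\infty$. The local limit of $(\Tn,e_1^n)$ is:
\begin{enumerate}
\item $\mathbb H_{\lambda(\theta)}$, if $\alpha=0$;
\item $\widetilde{\mathbb H}_\lambda$ with $h=\frac{1-\alpha}{4(1+\alpha)}$, if $\theta=0$;
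\item a triangulation with infinitely many infinite faces, if $\alpha>0$ and $\theta>0$.
\end{enumerate}
\end{corollary}

For loopless planar triangulations with one boundary, the analogue of the second item is in \cite{AR}. Next we root at a typical edge. Let $\mathsf J$ be a random variable with
\[
\Pf(\mathsf J=j)=\frac{q_jC_{j+1}}{2\eta}\quad(j\ge0),\qquad \Pf(\mathsf J=\infty)=\frac{\mu_\infty\beta}{2\eta}.
\]
Let $\mathbb T_{\theta,\boldsymbol\mu}$ be obtained from $\Tlim{\mathsf J+1}$ by contracting the root edge, so that the root triangle collapses to an edge. We root at this edge, oriented away from the contracted vertex.

\begin{theorem}\label{thm:middle}
Assume \eqref{eq:A}, and let $e^n$ be a uniform oriented edge of $\Tn$. Then $(\Tn,e^n)$ converges in distribution to $\mathbb T_{\theta,\boldsymbol\mu}$ for the local topology.
\end{theorem}

The range of $\theta$ in these theorems cannot be enlarged, since tightness fails at $\theta=\frac12$ (Remark~\ref{rem:half}). Both rest on the following enumerative result.

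\begin{theorem}\label{thm:ratio}
Assume \eqref{eq:A} and $\ell_n\ge1$. For each $s\ge1$,
\[
\frac{\tau_{\p^n}(n-1,g_n)}{\tau_{\p^n}(n,g_n)}\to q_0,\qquad
\frac{\tau_{(s,\p^n)}(n+s,g_n)}{n\,\tau_{\p^n}(n,g_n)}\to C_s .
\]
If $p_1^n\to\infty$, then also $\tau_{(p_1^n+1,p^n_2,\dots,p^n_{\ell_n})}(n+1,g_n)/\tau_{\p^n}(n,g_n)\to\beta$.
\end{theorem}

\paragraph{Strategy of the proof.}
In \cite{BL,Lio}, ratios are deduced from local limits. We go in the opposite direction. Apart from standard bijections, the only result on maps that we use is Krikun's planar formula.

The starting point is Lemma~\ref{lem:transfer}. It shows that moving one unit of perimeter between boundaries of lengths $a$ and $b$ changes the number of triangulations by a factor $1+O(\frac1a+\frac1b)$, in every genus. Thus all long boundaries have the same weight $\beta$, however different their lengths are. The idea behind this lemma is to shift the perimeters along a branch of the peeling exploration. It comes from Contat's last car decomposition of planar maps \cite{Con}, of which another variant is used in \cite[Section 5.4]{Lio}. For bijections that transfer degree between faces of planar maps, see \cite{Bet}. All the a priori estimates of Section~\ref{sec:estimates} are derived from this lemma.

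In Section~\ref{sec:ratio}, we write subsequential limits of ratios as moments of a probability measure, in the spirit of \cite{BL,BudGen}. The set of measures that arise is closed and stable under tilting, so it is enough to identify its Dirac masses. This replaces the two-holes argument of \cite{BL}. For a Dirac mass, we add a test boundary of fixed perimeter and solve the resulting linear peeling equation. An analytic continuation then reaches perimeter zero, which represents an inner vertex, and gives \eqref{eq:x}.

Section~\ref{sec:local} deduces the local limits. A peeling step may now land far away on a long boundary with positive probability. We show that such a step rarely disconnects the surface, so that the ratio limits can be applied again to what remains.

\tableofcontents

\section{Preliminaries}

\subsection{Definitions}\label{sec:def}

It is convenient to view an inner vertex as a boundary of perimeter $0$. The \emph{profile} of a triangulation is $\m=(m_j)_{j\ge0}$, where $m_j$ is its number of boundaries of perimeter $j$. Its \emph{type} is the pair $(g,\m)$. We write $\one_j$ for the profile with a single $1$ in position $j$. The total perimeter, number of vertices, size and number of edges are
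\[
P=\sum_j jm_j,\qquad V=m_0+P,\qquad n=V+2g-2,\qquad E=6g-6+\sum_j(2j+3)m_j .
\]
A single edge counts as a triangulation of type $(0,\one_2)$, called \emph{trivial}.

We perform surgery on the \emph{dual}. It has a trivalent vertex for each triangle, and a leaf for each side of an edge lying on a boundary. It is a connected map of genus $g$ with $E$ edges, in which a boundary of perimeter $j\ge0$ becomes a face containing $j$ leaves. Every connected map with vertex degrees in $\{1,3\}$ arises in this way. The \emph{degree} of a dual face is its number of edge sides.

Let $N_g(\m)$ count the unrooted triangulations of type $(g,\m)$, with unlabelled boundaries. Here and below, unrooted objects are counted and sampled with weight $1/|\mathrm{Aut}|$. Counts with a negative argument are zero. Put
\[
\mathcal N=\sum_{g,\m}N_g(\m)\zeta^g\q^\m,\qquad \partial_j=\frac{\partial}{\partial q_j},\qquad \cZ_p=p\,\partial_p\mathcal N\quad(p\ge1),
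\]
where $\zeta,q_0,q_1,\dots$ are for now formal variables. Inequalities between series are meant coefficientwise. The coefficient of $\zeta^g\q^\m$ in $\partial_a\mathcal N$ is denoted by $N_g(a;\m)$, and that in $\partial_a\partial_b\mathcal N$ by $N_g(a,b;\m)$. They count triangulations with one or two marked boundaries, the unmarked ones having profile $\m$. Thus
\begin{equation}\label{eq:mark}
N_g(a;\m)=(m_a+1)N_g(\m+\one_a),\qquad N_g(a,b;\m)=(m_a+1)N_g(b;\m+\one_a).
\end{equation}
Rooting the marked boundaries gives $Z_g(a;\m)=aN_g(a;\m)$ and $Z_g(a,b;\m)=abN_g(a,b;\m)$. For $\ell\ge1$, we have $\tau_\p(n,g)=N_g(\m)\prod_{j\ge1}j^{m_j}m_j!$, where $\m$ is the corresponding profile.

The parameters $\theta$ and $\boldsymbol\mu=(\mu_j)_{j\ge0}$ are fixed throughout. A sequence of types is \emph{admissible} if $n\to\infty$, $g/n\to\theta$ and $m_j/n\to\mu_j$ for all $j\ge0$. Then $V/n\to1-2\theta$ and $E/n\to\eta$. We omit the index of the sequence. A sequence of triples $(g,p,\m)$ with $p\ge1$ is admissible if $(g,\m+\one_p)$ is. Probabilities attached to a triple refer to a uniform choice among the $Z_g(p;\m)$ rooted triangulations.

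The ball of radius $r$ of a rooted map consists of the edges with an endpoint at distance at most $r-1$ from the root vertex. We also record which of their sides lie on boundaries. Local convergence means convergence of all balls, so that the limit may have infinite faces.

\subsection{Leaf insertion and peeling}

Choose an edge side in the dual, subdivide the edge, and attach a new leaf on the chosen side. This is R\'emy's operation \cite{Rem}, which also appears in the proof of \cite[Lemma 4.1]{Lio}. It is undone by contracting the new boundary edge. If $m_j\ge1$, let $\delta_j$ be the expected degree of a uniform dual face with $j$ leaves, in a random triangulation of type $(g,\m)$. Leaf insertion gives
\begin{equation}\label{eq:remy}
Z_g(j+1;\m-\one_j)=m_j\delta_jN_g(\m),\qquad \sum_jm_j\delta_j=2E .
\end{equation}
We may instead attach an edge ending in a loop, and mark the face inside the loop. This is injective, so
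\begin{equation}\label{eq:loop}
N_g(0;\m)\ge2E\,N_g(\m).
\end{equation}
These two insertions show that $N_g(\m)>0$ whenever $V,E\ge1$. Indeed, one starts from a one-face cubic map if $g\ge1$, and from one of the profiles $\one_2$, $\one_0+\one_1$, $3\cdot\one_0$ if $g=0$.

To \emph{peel} a boundary edge is to remove the triangle next to it. In the dual, we erase a leaf and its neighbour, and turn the two remaining half-edges into leaves. Let $p$ be the perimeter of the peeled boundary. If the third vertex of the triangle lies on another boundary, of perimeter $j\ge0$, the two boundaries \emph{merge} into one of perimeter $p+j+1$. Otherwise the boundary \emph{splits} into two, of perimeters $a,b\ge1$ with $a+b=p+1$. A split either \emph{separates} the surface into two parts or lowers its genus by one. Each operation is reversible, which gives Tutte's equation (compare \cite[Section 2]{Kri}):
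\begin{equation}\label{eq:tutte}
\cZ_p=\one_{\{p=2\}}+\sum_{j\ge0}q_j\cZ_{p+j+1}+\sum_{a+b=p+1}\big(\cZ_a\cZ_b+\zeta\, b\,\partial_b\cZ_a\big).
\end{equation}
For a sequence of series $f=(f(a))_{a\ge1}$, define
\[
\cL f(a)=\sum_{j\ge0}q_jf(a+j+1)+\sum_{v=1}^a(2\cZ_v+\zeta\, v\,\partial_v)f(a+1-v).
\]
Differentiating \eqref{eq:tutte}, we see that $f_b(a):=\partial_b\cZ_a$ satisfies
\begin{equation}\label{eq:linear}
f_b(a)=\cZ_{a+b+1}+\cL f_b(a)\qquad(a\ge1,\ b\ge0).
\end{equation}
Call $E(g,\m+\one_a)$ the \emph{weight} of the coefficient of $\zeta^g\q^\m$ in $f(a)$. Each coefficient of $\cL f$ is a finite nonnegative combination of coefficients of $f$ of strictly smaller weight.

\subsection{Combinatorics}

Let $W_p$ be the planar part of $\cZ_p$. In our notation, Krikun's formula \cite[Theorem 1]{Kri} states that for $k=\sum_jm_j\ge1$ and $Q=p+\sum_jjm_j$,
\begin{equation}\label{eq:krikun}
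Z_0(p;\m)=p\binom{2p}{p}\frac{4^{k-1}(2Q+3k-5)!!}{(2Q+k-1)!!}\prod_{j\ge0}\frac1{m_j!}\binom{2j}{j}^{m_j}.
\end{equation}
Let $R(\q)$ be the power series defined by
\begin{equation}\label{eq:R}
R=1+8R^{3/2}\sum_{j\ge0}q_j\gamma_j,\qquad\text{where }\gamma_j=\binom{2j}{j}R^j .
\end{equation}
Its value at the weights \eqref{eq:param} will turn out to be the number $R$ of the introduction.

\begin{lemma}\label{lem:planar}
We have $\partial_0W_p=\frac12\gamma_p$ for $p\ge1$, and
\begin{equation}\label{eq:W1}
1-2W_1-\sum_{j\ge0}q_j\gamma_{j+1}=R^{-1/2}.
\end{equation}
These identities and \eqref{eq:R} hold numerically at every $\q\ge0$ with $R(\q)<\infty$.
\end{lemma}

\begin{proof}
Let $a\in\{\frac12,1,\frac32,\dots\}$, $k=\sum m_j$ and $Q=a+\sum jm_j$. Lagrange inversion gives
\[
[\q^\m]R^a=2a\,\frac{4^k(2Q+3k-2)!!}{(2Q+k)!!}\prod_j\frac1{m_j!}\binom{2j}{j}^{m_j}.
\]
Comparing with \eqref{eq:krikun}, we find $\partial_jW_p=\frac{p}{2(p+j)}\gamma_p\gamma_j$. The case $j=0$ is the first claim. Now let
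\[
G=\frac{R^{1/2}+R^{-1/2}}2-2\sum_j\frac{q_j}{j+1}\binom{2j}jR^{j+1}.
\]
By \eqref{eq:R}, the partial derivative of this expression in $R$ vanishes. Hence $\partial_jG=-\frac{2R\gamma_j}{j+1}=-2\partial_jW_1$. Comparing constant terms gives $G=1-2W_1$. Since $\gamma_{j+1}=(4-\frac2{j+1})R\gamma_j$, a second use of \eqref{eq:R} gives \eqref{eq:W1}.

Finally, $R^{1/2}$ has nonnegative coefficients. After multiplying \eqref{eq:W1} by $R^{1/2}$ and rearranging, all our identities involve only sums and products of series with nonnegative coefficients. They can therefore be evaluated at $\q$.
\end{proof}

Comparing coefficients, one checks that the functions $F_j$ satisfy
\begin{equation}\label{eq:F}
\frac{2jF_j+1}{1-x}=(2j+1)F_{j+1}=(2j+1)F_j+2xF_j' .
\end{equation}

\begin{lemma}\label{lem:x}
Equation \eqref{eq:x} has a unique solution in $[0,1)$. It is $0$ if and only if $\theta=0$.
\end{lemma}

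\begin{proof}
Let $\xi_{j,x}$ be the random integer with generating function $z\mapsto F_j(xz)/F_j(x)$. By \eqref{eq:F}, the left side of \eqref{eq:x} equals
\[
\frac{2\mu_\infty}{1-x}+\sum_{j\ge0}\mu_j\big(2j+1+2\,\mathbb E[\max(\xi_{j,x},1)]\big).
\]
Each expectation is strictly increasing, because its derivative in $\log x$ is the covariance of $\xi_{j,x}$ and $\max(\xi_{j,x},1)$. It tends to infinity as $x\to1$, because $F_j(1)=\infty$. Since $\theta<\frac12$, the numbers $\mu_j,\mu_\infty$ are not all zero. The left side of \eqref{eq:x} is continuous, and thus increases strictly from $\eta-6\theta$ to $\infty$.
\end{proof}

\subsection{The infinite triangulations}\label{sec:infinite}

We evaluate $W_v$ at the weights \eqref{eq:param}. The following identities are established in Proposition~\ref{prop:dirac}, whose proof does not use the present subsection:
\begin{align}
C_s&=\sum_{j\ge0}q_jC_{s+j+1}+2\sum_{v=1}^sW_vC_{s+1-v}+\mu_\infty\beta^{s+1}\qquad(s\ge1),\label{eq:C}\\
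2\eta&=\sum_{j\ge0}q_jC_{j+1}+\mu_\infty\beta,\label{eq:edges}\\
1&=\sum_{j\ge0}q_j\beta^{j+1}+2\sum_{v\ge1}W_v\beta^{1-v}+\kappa,\label{eq:one}\\
C_s&=2\eta\sqrt R\,\beta^s\sum_{i=0}^{s-1}\binom{2i}{i}\Big(\frac{1-x}4\Big)^i.\label{eq:Cexp}
\end{align}

We build $\Tlim p$ by peeling, as in \cite{Ang,AR,Cur}. Start from a rooted cycle of length $p$, or a bi-infinite path if $p=\infty$. It has a boundary on its right and a \emph{hole} on its left. At each step, choose a corner of a hole at minimal distance from the root vertex, breaking ties by a fixed rule. Glue a triangle inside the hole, along the edge to the right of this corner. There are two kinds of steps.
\begin{itemize}
\item Step $\mathsf M_j$, for $0\le j\le\infty$. The third vertex is new, and a new boundary of perimeter $j$ is attached to it. For $j=\infty$, this boundary is a bi-infinite path. In that case a finite hole becomes infinite, and an infinite hole is divided into two infinite holes.
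\item Steps $\mathsf L_D$ and $\mathsf R_D$, where $D$ is one of the triangulations counted by $Z_0(v;\rr)$ and $v$ is at most the perimeter of the hole. The third vertex is placed on the same hole, so that the triangle cuts off a region of perimeter $v$ on its left, respectively right. This region is filled with $D$.
\end{itemize}
Given the past, the steps have the following probabilities. The rows sum to one by \eqref{eq:C} and \eqref{eq:one}.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
\text{perimeter of the hole}&\mathsf M_j\ (j<\infty)&\mathsf L_D\text{ and }\mathsf R_D\text{ (each)}&\mathsf M_\infty\\\hline
s<\infty&q_jC_{s+j+1}/C_s&\q^\rr C_{s+1-v}/C_s&\mu_\infty\beta^{s+1}/C_s\\
\infty&q_j\beta^{j+1}&\q^\rr\beta^{1-v}&\kappa
\end{array}
\end{equation}

Suppose that the holes are at distance $d$ from the root vertex. The number of their corners at distance $d$ is finite and cannot increase. It decreases at a step $\mathsf L_D$ with $D$ trivial. By \eqref{eq:Cexp}, this step has probability at least $1/(2\beta)$ if the perimeter is at least $2$. A hole of perimeter $1$ grows with probability $1-2W_1>0$. So the distance from the root to the holes tends to infinity almost surely. Every ball is therefore eventually constant, which defines a locally finite planar map $\Tlim p$.

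By \eqref{eq:Cexp}, we have $\mu_\infty\beta^{s+1}/C_s\ge\kappa$. If $\kappa>0$, there are thus infinitely many steps $\mathsf M_\infty$, and each creates an infinite face. If $\kappa=0$ and $p=\infty$, there are none. With Lemma~\ref{lem:x}, this proves the assertions on infinite faces in Theorem~\ref{thm:boundary}.

\section{Combinatorial estimates}\label{sec:estimates}

\begin{lemma}[Transfer of perimeter]\label{lem:transfer}
For $a\ge1$ and $b\ge0$,
\begin{equation}\label{eq:transfer}
\partial_b\cZ_{a+1}\ \ge\ \partial_{b+1}\cZ_a+2\,(\partial_0\cZ_a)(\partial_b\cZ_1).
\end{equation}
In particular, for all $g,\m$ and all $a,b,t\ge1$,
\begin{equation}\label{eq:transfer2}
Z_g(a,b+t;\m)\le\frac{b+t}{b}\,Z_g(a+t,b;\m).
\end{equation}
\end{lemma}

\begin{proof}
Put $f^+(a)=f_b(a+1)$ and $S(a)=\cZ_{a+b+2}+2f_b(1)\cZ_{a+1}$. By definition of $\cL$,
\[
\cL f_b(a+1)=\cL f^+(a)+\big(2\cZ_{a+1}+\zeta(a+1)\partial_{a+1}\big)f_b(1).
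\]
So \eqref{eq:linear} gives $f^+\ge S+\cL f^+$. Now put $f^-=f_{b+1}+2f_b(1)f_0$. By \eqref{eq:linear} and the Leibniz rule,
\[
f^-=S+\cL f_{b+1}+2f_b(1)\,\cL f_0\le S+\cL f^- .
\]
Hence $f^+-f^-\ge\cL(f^+-f^-)$. Induction on the weight gives $f^+\ge f^-$, which is \eqref{eq:transfer}. Dropping the product gives $Z_g(a,b+1;\m)/(b+1)\le Z_g(a+1,b;\m)/b$, and \eqref{eq:transfer2} follows by iteration.
\end{proof}

Let us translate this into a statement on degrees. Suppose that $i\ne j$, $j\ge 1$ and $m_i,m_j\ge1$, and let $\m'=\m-\one_i-\one_j$. By \eqref{eq:mark} and \eqref{eq:remy}, we have $\delta_j=(j+1)N_g(j+1,i;\m')/N_g(j,i;\m')$, and likewise for $\delta_i$. Therefore \eqref{eq:transfer} gives
\[
j\,\delta_i\le(i+1)\,\delta_j .
\]
This is also true if $i=j$ or $j=0$. Summing against $m_j$ or $m_i$, and using $\sum m_j\delta_j=2E$, we obtain
\begin{equation}\label{eq:degrees}
P\,\delta_i\le2E(i+1),\qquad V\delta_0\le2E,\qquad V\delta_j\ge jE .
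\end{equation}

The next lemma extends the bounded ratio lemmas of \cite{BL,Lio} to all profiles.

\begin{lemma}\label{lem:bounded}
For each $\Lambda\ge5$ there is $B\ge2$ such that, for every type with $10\le E\le\Lambda V$,
\[
N_g(0;\m)\le BE\,N_g(\m)\qquad\text{and}\qquad 1\le\frac{N_g(i+1;\m-\one_i)}{N_g(i;\m-\one_i)}\le B\quad\text{if }m_i\ge1 .
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:degrees} to $\m+\one_0$. In at least half of the dual maps counted by $N_g(0;\m)$, the marked face has degree at most $4\Lambda$. In such a map, choose an edge between the marked face and a different face. If it is not a loop, delete it and smooth out its endpoints. If it is a loop, delete it together with its stem, and smooth out the base of the stem. The result has type $(g,\m)$.

To undo the first operation, we choose an edge side for one endpoint, and find the other within $4\Lambda$ steps along the face. To undo the second, we choose an edge side and one of the two faces next to the loop. So $\frac12N_g(0;\m)\le2E(4\Lambda+2)N_g(\m)$. This is the first bound, with constant $B_0=16\Lambda+8$.

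The ratio in the second claim equals $\delta_i/(i+1)$. It is at least $1$, since a face with $i$ leaves has degree at least $\max(2i,1)$. If $i=0$ or $P\ge V/2$, it is at most $4\Lambda$ by \eqref{eq:degrees}. In the remaining case, $i\ge1$ and $m_0\ge V/2$. The term $j=0$ of \eqref{eq:tutte} then gives
\[
m_i\delta_iN_g(\m)=Z_g(i+1;\m-\one_i)\le Z_g(i;\m-\one_i+\one_0)=\frac{im_i}{m_0+1}N_g(0;\m),
\]
whence $\delta_i\le2\Lambda B_0\,i$.
\end{proof}

The hypothesis of the lemma is preserved when a boundary is added. With \eqref{eq:loop}, this gives
\begin{equation}\label{eq:add}
2E\,N_g(\m)\le N_g(s;\m)\le B^{s+1}E\,N_g(\m)\qquad\text{for all }s\ge0 .
\end{equation}
Along an admissible sequence, the hypothesis eventually holds with $\Lambda$ depending only on $\theta$. Using \eqref{eq:mark}, we get for large $n$
\begin{equation}\label{eq:asymp}
N_g(s;\m)\asymp nN_g(\m),\qquad N_g(\m-\one_s)\asymp\frac{m_s}{n}N_g(\m),
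\end{equation}
with constants that depend only on $\theta$ and $s$.

We now bound the peeling steps that change the topology. Write $p_{\max}=\max\{j:m_j\ge1\}$.

\begin{lemma}\label{lem:topology}
\begin{enumerate}
\item[(i)] For all $a,b\ge1$, we have $Z_{g-1}(a,b;\m)\le\frac{2}{\max(a,b)}Z_g(a+b-1;\m)$.
\item[(ii)] Along an admissible sequence, $nN_{g-1}(\m)/N_g(\m)=O\big(1/(1+p_{\max})\big)$.
\item[(iii)] Fix $b\ge1$ and let $(g,p,\m)$ be admissible. The probability that peeling the root separates the surface into two parts with at least $M$ edges each, one of the two new boundaries having perimeter $b$, is $O(1/M)$.
\end{enumerate}
For large $n$, the implicit constants depend only on $\theta$ and $b$.
\end{lemma}

\begin{proof}
(i) Assume $b\ge a$. By \eqref{eq:tutte} and \eqref{eq:transfer2},
\[
Z_g(a+b-1;\m)\ge\sum_{t=0}^{b-1}Z_{g-1}(a+t,b-t;\m)\ge Z_{g-1}(a,b;\m)\sum_{t=0}^{b-1}\frac{b-t}{b}.
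\]

(ii) Suppose that $p=p_{\max}\ge1$, and let $\m'=\m-\one_p$. By (i) and \eqref{eq:add},
\[
\tfrac2pZ_g(p;\m')\ge Z_{g-1}(p,1;\m')\ge2(E-6)Z_{g-1}(p;\m').
\]
By \eqref{eq:mark}, this is the claim. If $p_{\max}=0$, apply it to $\m+\one_1$ and use \eqref{eq:asymp}.

(iii) Let $a=p+1-b$. Leaf insertion gives $\partial_0\cZ_b\le\partial_1\cZ_b=b\,\partial_b\cZ_1$. So \eqref{eq:transfer} implies
\[
(\partial_0\cZ_a)(\partial_0\cZ_b)\le\tfrac b2\,\partial_b\cZ_{a+1}.
\]
Let $E_1,E_2$ be the numbers of edges of the two parts. We extract a coefficient and apply \eqref{eq:loop} to each part:
\[
\sum_{\substack{g_1+g_2=g\\ \m_1+\m_2=\m}}E_1E_2\,Z_{g_1}(a;\m_1)Z_{g_2}(b;\m_2)\le\tfrac18Z_g(a+1,b;\m).
\]
The right side is $O(nZ_g(p;\m))$ by Lemma~\ref{lem:bounded} and \eqref{eq:asymp}. On the event considered, $E_1E_2\ge M(E-1)/2$.
\end{proof}

\section{Convergence of ratios}\label{sec:ratio}

This section proves the following statement, which contains Theorem~\ref{thm:ratio}.

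\begin{proposition}\label{prop:ratio}
Along every admissible sequence of types, for all $s\ge0$,
\[
\frac{N_g(s;\m)}{nN_g(\m)}\to c_s,\qquad \frac{N_g(\m-\one_s)}{N_g(\m)}\to q_s,\qquad \frac{nN_{g-1}(\m)}{N_g(\m)}\to0 .
\]
Along every admissible sequence $(g,p,\m)$ with $p\to\infty$, we have $Z_g(p+1;\m)/Z_g(p;\m)\to\beta$.
\end{proposition}

The second limit follows from the first, since $N_g(s;\m-\one_s)=m_sN_g(\m)$.

\subsection{Ratios as moments}

Let $\mathcal I=\{*\}\cup\{0\le j<\infty:\mu_j>0\}$. For a triple $(g,p,\m)$ and a finitely supported $\kk\in\mathbb Z^{\mathcal I}$, put
\[
Z[\kk]=Z_g\Big(p-k_*;\ \m-\sum_jk_j\one_j\Big).
\]

\begin{lemma}\label{lem:moments}
There are constants $\varepsilon_a>0$, $a\in\mathcal I$, with the following property. For every admissible sequence $(g,p,\m)$ with $p\to\infty$, there are a subsequence and a probability measure $\nu$ on $\Omega=\prod_{a\in\mathcal I}[\varepsilon_a,1]$ such that
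\begin{equation}\label{eq:moments}
\frac{Z[\kk]}{Z[0]}\to\int\y^\kk\,\nu(\mathrm d\y)\qquad\text{for all }\kk .
\end{equation}
\end{lemma}

\begin{proof}
Let $D_*$ be a single rooted triangle. For $j\in\mathcal I\setminus\{*\}$, fix one of the triangulations counted by $Z_0(2;\one_j)$ and call it $D_j$. Let $e$ be an edge of the root boundary. We say that $D_a$ \emph{occurs at} $e$ if some inner edge cuts off a copy of $D_a$ rooted at the cut, whose remaining root boundary consists of $e$ (of $e$ and the next edge, if $a=*$).

In the dual, these copies are cut off by bridges. Two sets cut off by bridges are nested, are disjoint, or cover the map. So for large $p$, an occurrence of $D_a$ at $e$ is unique, and occurrences that use disjoint boundary edges are disjoint. Let $\kk\ge0$, and prescribe $k_a$ positions for each $D_a$, at mutual distances at least $3$. Removing the copies is a bijection, so the probability that they all occur is $Z[\kk]/Z[0]$. If $Y_a$ denotes the proportion of edges of the root boundary at which $D_a$ occurs, then
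\[
\mathbb E\prod_aY_a^{k_a}=\frac{Z[\kk]}{Z[0]}+O(1/p).
\]

We apply this to the sequence shifted by each finitely supported $\mathbf l\in\mathbb Z^{\mathcal I}$. The ratios $Z[\mathbf l]/Z[0]$ are bounded, by Lemma~\ref{lem:bounded} and \eqref{eq:asymp}. A diagonal extraction gives finite measures $\nu_{\mathbf l}$ on $[0,1]^{\mathcal I}$ such that $Z[\mathbf l+\kk]/Z[0]\to\int\y^\kk\mathrm d\nu_{\mathbf l}$ for $\kk\ge0$. These measures are determined by their moments, so $\nu_{\mathbf l+\kk}=\y^\kk\nu_{\mathbf l}$. In particular none of them charges $\{y_a=0\}$, and $\nu_{\mathbf l}=\y^{\mathbf l}\nu_0$ for all $\mathbf l$. This is \eqref{eq:moments}, with $\nu=\nu_0$.

The same bounds give $\int y_a^{-k}\mathrm d\nu\le\varepsilon_a^{-k}$ for all $k\ge0$, with $\varepsilon_a>0$ depending only on $a,\theta,\boldsymbol\mu$. Hence $\nu$ is carried by $\Omega$.
\end{proof}

Let $\mathcal K$ be the set of all measures that arise in \eqref{eq:moments}. It is not empty, since we may add a boundary of perimeter $\lfloor\sqrt n\rfloor$ to any admissible sequence.

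\begin{lemma}\label{lem:tilt}
Let $\nu\in\mathcal K$ and $a\in\mathcal I$. Then $\mathcal K$ contains a Dirac mass whose coordinate $a$ is the essential supremum of $y_a$ under $\nu$. The same holds for the essential infimum.
\end{lemma}

\begin{proof}
A diagonal argument shows that $\mathcal K$ is weakly closed, hence compact. Shifting a sequence by $\kk$ preserves admissibility. So $\mathcal K$ is stable under multiplication by $\y^\kk$ followed by normalisation. Multiply $\nu$ by $y_a^k$, and take a subsequential limit as $k\to+\infty$ or $k\to-\infty$. We obtain an element of $\mathcal K$ under which $y_a$ is constant, with the required value. Treat the other coordinates in the same way, one after the other. A constant coordinate keeps its value, so the resulting measures converge to a Dirac mass.
\end{proof}

\subsection{Identification of the Dirac masses}

\begin{proposition}\label{prop:dirac}
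Suppose that \eqref{eq:moments} holds with $\nu$ the Dirac mass at $\y$, and put $\mb=\m+\one_p$. Then, with the notation \eqref{eq:param}, we have $y_*=1/\beta$, $y_j=q_j$, and $N_g(s;\mb)/(nN_g(\mb))\to c_s$ for all $s\ge0$. Moreover $R=R(\q)$, and \eqref{eq:C}--\eqref{eq:Cexp} hold.
\end{proposition}

\begin{proof}
In this proof we forget the definitions \eqref{eq:x} and \eqref{eq:param}, and recover them at the end. We \emph{define} $\beta=1/y_*$, $q_j=y_j$ if $\mu_j>0$, and $q_j=0$ otherwise. By \eqref{eq:asymp}, we may pass to a subsequence along which the limits
\[
c_s=\lim\frac{N_g(s;\mb)}{nN_g(\mb)}=\lim\frac{N_g(p,s;\m)}{nN_g(p;\m)}\in(0,\infty)
\]
exist. It suffices to identify them. Put $C_s=sc_s$.

\medskip\noindent\textbf{Step 1: adding a test boundary.} We claim that for $s\ge0$, $i\in\mathbb Z$ and every profile $\rr$,
\begin{equation}\label{eq:test}
\frac{N_g(p+i,s;\m-\rr)}{nN_g(p;\m)}\to c_s\beta^i\q^\rr .
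\end{equation}
If $r_j>0$ for some $j$ with $\mu_j=0$, this follows from \eqref{eq:asymp}. For the other cases, let $\nu_s$ be any measure given by Lemma~\ref{lem:moments} for $(g,p,\m+\one_s)$. By \eqref{eq:asymp}, its moment of order $\kk$ is at most $K\y^\kk$, with $K$ independent of $\kk$. Letting one coordinate of $\kk$ tend to $\pm\infty$ shows that $\nu_s=\nu$. This proves \eqref{eq:test}.

We apply \eqref{eq:test} to the identity $N_g(p,j;\m-\one_j)=m_jN_g(p;\m)$. We also apply it to \eqref{eq:transfer2}, with $t=1$ and $(a,b)=(s,p)$ or $(p,s)$. This gives
\begin{equation}\label{eq:first}
q_jc_j=\mu_j\quad(j\ge0),\qquad \beta C_s\le C_{s+1}\le\frac{s+1}s\,\beta C_s\quad(s\ge1).
\end{equation}

\medskip\noindent\textbf{Step 2: the linear equations.} Fix $t\ge1$. For $j\ge1$ with $\overline m_j\ge1$, put $\rho_j=Z_g(j+t;\mb-\one_j)/Z_g(j;\mb-\one_j)$. We know that $\rho_p\to\beta^t$. For $j\ne p$, we have by \eqref{eq:transfer2}
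\[
\frac{\rho_j}{\rho_p}=\frac{Z_g(j+t,p;\m-\one_j)}{Z_g(j,p+t;\m-\one_j)}\in\Big[\frac p{p+t},\frac{j+t}j\Big].
\]
Since $Z_g(j;\mb-\one_j)=j\overline m_jN_g(\mb)$, it follows that
\begin{equation}\label{eq:far}
\lim_{J\to\infty}\limsup_{n}\Big|\frac1{nN_g(\mb)}\sum_{j>J}Z_g(j+t;\mb-\one_j)-\mu_\infty\beta^t\Big|=0 .
\end{equation}
Taking $t=1$ and using \eqref{eq:remy} and \eqref{eq:test}, we get \eqref{eq:edges}.

Next, expand $Z_g(s;\mb)$ by \eqref{eq:tutte} and divide by $nN_g(\mb)$. The merging terms are handled by \eqref{eq:test}, and by \eqref{eq:far} with $t=s+1$. The non-separating splits contribute $O(nN_{g-1}(\mb)/N_g(\mb))$, which tends to $0$ by Lemma~\ref{lem:topology}(ii). By Lemma~\ref{lem:topology}(iii), up to an error $O(1/M)$, every separating split has a part with fewer than $M$ edges. There are finitely many such parts. Those of positive genus contribute $o(1)$ by Lemma~\ref{lem:topology}(ii), and the planar ones are handled by \eqref{eq:test}. Letting $n\to\infty$ and then $J,M\to\infty$, we obtain \eqref{eq:C}. In particular, all the $W_v(\q)$ are finite.

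\medskip\noindent\textbf{Step 3: solving \eqref{eq:C}.} Define a measure $\pi$ on $\mathbb Z$ by
\[
\pi(j+1)=q_j\beta^{j+1}\quad(j\ge0),\qquad \pi(1-v)=2W_v\beta^{1-v}\quad(v\ge1).
\]
Let $H(s)=C_s\beta^{-s}$ for $s\ge1$, and $H(s)=0$ for $s\le0$. Then \eqref{eq:C} becomes
\begin{equation}\label{eq:H}
H(s)=\sum_k\pi(k)H(s+k)+\mu_\infty\beta\qquad(s\ge1).
\end{equation}
By \eqref{eq:first}, $H$ is nondecreasing and $H(s)/s$ is nonincreasing on $s\ge1$. So $H(s+k)/H(s)\to1$, and Fatou's lemma shows that $\pi$ has mass at most $1$. The increments $u(s)=H(s+1)-H(s)$ lie in $[0,H(1)]$ and satisfy
\[
u(s)=\sum_k\pi(k)u(s+k)\quad(s\ge1),\qquad u(0)=H(1),\qquad u(s)=0\quad(s<0).
\]

Let $(X_k)$ be the walk with step law $\pi$ started from $s\ge1$. It is killed with the missing probability, and stopped when it becomes nonpositive. We set $u=H=0$ at the cemetery state. Then $u(X_k)$ is a bounded martingale and $H(X_k)$ is a nonnegative supermartingale. Consider the event that the walk is never killed or stopped. On it $X_k\to\infty$ almost surely, since $\pi(-1)>0$. If $H$ is unbounded, the event therefore has probability zero. If $H$ is bounded, then $u(X_k)\to0$ on it. In both cases,
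\[
u(s)=H(1)\,\Pf_s(X\text{ stops at }0).
\]

On the other hand, the planar part of \eqref{eq:linear} with $b=0$ is
\begin{equation}\label{eq:pointed}
\partial_0W_s=W_{s+1}+\sum_jq_j\,\partial_0W_{s+j+1}+2\sum_{v=1}^sW_v\,\partial_0W_{s+1-v}.
\end{equation}
The iteration of this equation converges coefficientwise, because the weight decreases at each step. Since $\pi(-s)=2W_{s+1}\beta^{-s}$, it expresses $2\beta^{-s}\partial_0W_s$ as the total $\pi$-weight of the paths from $s$ that stay positive until they jump to $0$. By Lemma~\ref{lem:planar}, we conclude that $R:=R(\q)$ is finite and that $u(s)=H(1)\gamma_s\beta^{-s}$. In other words,
\begin{equation}\label{eq:rec}
C_{s+1}=\beta C_s+C_1\gamma_s\qquad(s\ge0).
\end{equation}
As $u$ is bounded, $4R\le\beta$. We put $x=1-4R/\beta\in[0,1)$.

\medskip\noindent\textbf{Step 4: perimeter zero.} The recursion \eqref{eq:rec} says nothing about $c_0$. To find it, consider
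\[
\Phi_n(z)=\frac1{nN_g(\mb)}\sum_{s\ge0}N_g(s;\mb)z^s .
\]
In the dual, prune all the trees that hang into the marked face and smooth out their bases, as in the scheme decomposition of \cite{CMS}. This leaves a map counted by $N_g(0;\mb)$. Suppose that it has $a$ edges with one side in the marked face, and $b$ edges with both sides in it. Note that $a\ge1$, since there are other faces. The original map is recovered by grafting a sequence of binary trees along each of these edges, with a choice of side for each tree in the second case. Binary trees are counted by leaves by $\frac12(1-\sqrt{1-4z})$. So $\Phi_n(z)/\Phi_n(0)$ is a convex combination of functions
\[
\Big(\frac2{1+\sqrt{1-4z}}\Big)^a\Big(\frac1{\sqrt{1-4z}}\Big)^b,\qquad a\ge1,\ b\ge0 .
\]
Hence $\Phi_n$ extends analytically to $\{\operatorname{Re}z<0\}$ and is bounded there by $\Phi_n(0)$. Moreover $\Phi_n(z)\to0$ as $z\to-\infty$, uniformly in $n$. By \eqref{eq:add}, the $\Phi_n$ are also uniformly bounded on $\{|z|<1/(2B)\}$.

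By Vitali's theorem, they converge on the union of these two domains to an analytic function $\Phi$, with Taylor coefficients $c_s$ and with $\Phi(-\infty)=0$. By \eqref{eq:rec}, $\Phi'(z)=C_1(1-\beta z)^{-1}(1-4Rz)^{-1/2}$. The substitution $w=(1+4Rt)^{-1/2}$ then gives
\[
c_0=\int_0^\infty\frac{C_1\,\mathrm dt}{(1+\beta t)\sqrt{1+4Rt}}=\frac{2C_1}\beta\int_0^1\frac{\mathrm dw}{1-xw^2}=\frac{2C_1}\beta F_0(x).
\]
Using \eqref{eq:rec}, \eqref{eq:F} and $(j+1)\gamma_{j+1}=2(2j+1)R\gamma_j$, we get by induction
\begin{equation}\label{eq:cj}
c_j=\frac{2C_1}\beta\,\gamma_jF_j(x)\qquad(j\ge0).
\end{equation}

\medskip\noindent\textbf{Step 5: the parameters.} Write $U=U(x)$. By \eqref{eq:first} and \eqref{eq:cj},
\[
\sum_jq_jC_j+\mu_\infty=\alpha,\qquad C_1\sum_jq_j\gamma_j=\frac{\beta U}2 .
\]
Inserting \eqref{eq:rec} into \eqref{eq:edges} therefore gives $\beta(2\alpha+U)=4\eta$. Inserting \eqref{eq:rec} into \eqref{eq:C} for $s=1$, and using \eqref{eq:edges}, gives
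\[
C_1\Big(1-2W_1-\sum_jq_j\gamma_{j+1}\Big)=2\eta\beta .
\]
By \eqref{eq:W1}, $C_1=2\eta\beta\sqrt R$. Now \eqref{eq:R} reads $R=1+2RU/\eta$. So $R=\eta/(\eta-2U)$, and
\[
1-x=\frac{4R}\beta=\frac{2\alpha+U}{\eta-2U}.
\]
This is \eqref{eq:x}. By Lemma~\ref{lem:x}, all our quantities agree with those of \eqref{eq:param}. Formula \eqref{eq:Cexp} follows from \eqref{eq:rec}.

Finally, \eqref{eq:Cexp} shows that $H$ is concave on $s\ge0$ and that $\mu_\infty\beta/H(s)\to\kappa$. Divide \eqref{eq:H} by $H(s)$ and let $s\to\infty$. The ratio $H(s+k)/H(s)$ is at most $1$ for $k\le0$, and at most $H(1+k)/H(1)$ for $k>0$. Dominated convergence gives \eqref{eq:one}.
\end{proof}

By Lemma~\ref{lem:tilt}, $\mathcal K$ contains a Dirac mass, so \eqref{eq:C}--\eqref{eq:Cexp} are now proved. By Proposition~\ref{prop:dirac} it contains only one, and then by Lemma~\ref{lem:tilt} it contains nothing else. Together with Lemma~\ref{lem:topology}(ii), this proves Proposition~\ref{prop:ratio} for all sequences with $p_{\max}\to\infty$.

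\subsection{Bounded perimeters}

\begin{proof}[End of the proof of Proposition~\ref{prop:ratio}]
We use a maximum principle. Let $\psi(g,\m)$ be one of the ratios
\[
\frac{N_g(s;\m)}{nN_g(\m)},\qquad\frac{nN_{g-1}(\m)}{N_g(\m)}.
\]
Its subsequential limits, over all admissible sequences, form a set that is bounded by Section~\ref{sec:estimates} and closed by a diagonal argument. Let $\psi^*$ be the maximum or the minimum of this set. It suffices to show that $\psi^*$ is attained along a sequence with $p_{\max}\to\infty$. By another diagonal argument, this reduces to the following claim: if $\psi\to\psi^*$ along an admissible sequence of types $\sigma$ with $p_{\max}=p$ constant, then the same holds along one with $p_{\max}>p$.

If $p=0$, we apply leaf insertion to the numerator and the denominator of $\psi$. Insertions in the marked face are negligible by Lemma~\ref{lem:bounded}. So $\psi(g,\m-\one_0+\one_1)=\psi(g,\m)+o(1)$, as required.

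If $p\ge1$, we root on a boundary of perimeter $p$ and peel the root. Let $\mathcal O_M$ be the set of outcomes that are merges, non-separating splits, or separating splits with a specified part of fewer than $M$ edges. As the perimeters are bounded, this set has bounded size. For $\omega\in\mathcal O_M$, let $\sigma_\omega$ be the type of the large remaining part. It again forms an admissible sequence. Lemma~\ref{lem:topology}(iii) gives $\sum_{\omega}\Pf(\omega)=1-O(1/M)$.

Decompose in the same way the triangulations counted by the numerator of $\psi$. If there is a marked boundary of perimeter $s$, the cases where it is hit or lies in the small part have relative weight $O(1/n)$ for fixed $M$. This follows from \eqref{eq:asymp} and Lemma~\ref{lem:topology}(ii). By \eqref{eq:mark}, we obtain
\[
\psi(\sigma)=\sum_{\omega\in\mathcal O_M}\Pf(\omega)\,\psi(\sigma_\omega)+O(1/M)+o(1).
\]
Since $\psi^*$ is extremal and $M$ is arbitrary, $\psi(\sigma_\omega)\to\psi^*$ for every $\omega$ whose probability stays bounded away from $0$.

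The perimeters are bounded, so $\mu_\infty=0$, and $\mu_j>0$ for some finite $j$. By \eqref{eq:asymp}, merging with a boundary of perimeter $j$ is such an outcome. It creates a boundary of perimeter $p+j+1>p$, which proves the claim.
\end{proof}

\section{Local limit from the boundaries}\label{sec:local}

\subsection{Long jumps do not disconnect the surface}

\begin{proposition}\label{prop:sep}
Let $(g,p,\m)$ be admissible with $p\to\infty$. The probability that peeling the root separates the surface tends to $2\sum_{v\ge1}W_v\beta^{1-v}$.
\end{proposition}

The proof uses an observation of \cite[Section 5.2]{Lio}: many long triangles that do not cross must form long parallel strips.

\begin{proof}
For fixed $v$, let
\[
\chi_n(v)=\frac{[\zeta^g\q^\m]\,\cZ_v\cZ_{p+1-v}}{Z_g(p;\m)}
\]
be the probability of a separating split with perimeter $v$ on the left. By Lemma~\ref{lem:topology}(iii) and Proposition~\ref{prop:ratio}, $\chi_n(v)\to W_v\beta^{1-v}$. The probability of merging with a boundary of perimeter $j$ tends to $q_j\beta^{j+1}$. If $\theta=0$, then $\kappa=0$, and the result follows from \eqref{eq:one}.

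Assume now $\theta>0$, so that $\beta>4R$. By \eqref{eq:pointed}, $W_{v+1}\le\partial_0W_v\le(4R)^v$. Hence
\begin{equation}\label{eq:tail}
\sum_vvW_v\beta^{1-v}<\infty .
\end{equation}
For $A\ge2$, let $I$ be the set of edges of the root boundary whose peeling is separating, with both perimeters larger than $A$. We have to show that $\limsup_n\Pf(\text{root}\in I)\to0$ as $A\to\infty$. By invariance under rerooting, $\Pf(\text{root}\in I)=\mathbb E|I|/p$.

Distinct edges of $I$ belong to distinct triangles. Peel all of them. Bridges of the dual remain bridges, so each step is separating. We obtain $|I|+1$ pieces, which are the nodes of a tree whose edges are indexed by $I$. Each piece has one boundary coming from the root boundary, and these have total perimeter $p+|I|\le2p$. A piece that is a leaf of the tree has perimeter larger than $A$, so there are at most $2p/A$ leaves. The tree is therefore an edge-disjoint union of at most $4p/A$ paths whose inner nodes have degree two. Orient these paths.

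Fix integers $1\le K\le M$. All but at most $4Kp/A$ elements $e\in I$ have a $K$-th successor $e'$ on their path. Peeling only $e$ and $e'$ gives three parts. Let $v(e)$ be the perimeter of the middle one. Its boundary contains the $K-1$ elements of $I$ between $e$ and $e'$ and two new edges, so $v(e)\ge K$. Also, $v(e)$ is at most the total perimeter of the $K$ pieces between $e$ and $e'$. So $\sum_ev(e)\le2Kp$, and at most $2Kp/M$ elements have $v(e)>M$. It follows that
\[
\Pf(\text{root}\in I)\le\frac{4K}A+\frac{2K}M+\sum_{v=K}^M\chi_n'(v).
\]
Here $\chi'_n(v)$ is the probability that peeling the root and some other edge of its boundary gives three parts, the middle one having perimeter $v$.

Such a triangulation is determined by its three rooted parts, the position of the second cut on the middle part, and a choice of left or right at each cut. The number of these triangulations is thus at most the coefficient of $\zeta^g\q^\m$ in
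\[
4v\,\cZ_v\sum_{a+b=p+2-v}\cZ_a\cZ_b\ \le\ 4v\,\cZ_v\cZ_{p+1-v},
\]
where we used \eqref{eq:tutte}. So $\chi_n'(v)\le4v\chi_n(v)$, and
\[
\limsup_n\Pf(\text{root}\in I)\le\frac{4K}A+\frac{2K}M+4\sum_{v\ge K}vW_v\beta^{1-v}.
\]
Let $A,M\to\infty$ and then $K\to\infty$, using \eqref{eq:tail}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:boundary}}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
A finite word $w$ in the steps of Section~\ref{sec:infinite} determines an explored map $\mathfrak e(w)$. Its probability $\Pf(w)$ is a product of entries of \eqref{eq:table}. Fix $r\ge1$ and $\varepsilon>0$. There is a finite set $\mathcal W$ of words of a common length $k$, with total probability at least $1-\varepsilon$, such that the holes of each $\mathfrak e(w)$ are at distance more than $r$ from the root vertex.

The \emph{base} of an infinite boundary is the vertex where it was attached, or the root vertex for the root boundary. We choose an integer $A$ so large that the following holds for all prefixes of words of $\mathcal W$. All triangles and finite boundaries lie within distance $A$ of the root vertex. Each infinite boundary is touched by triangles only at fewer than $A$ edges from its base.

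Fix $w=w_1\cdots w_k\in\mathcal W$. We peel $\Tn$ from $e_1^n$, imitating $w$. The explored part consists of the root boundary, the removed triangles, the fillings $D$, and the boundaries met so far. The \emph{holes} are the boundaries of the remainder along which it is glued to the explored part. For large $n$, we shall define events $G_0\supset\dots\supset G_k$, with $\Pf(G_0)=1$, such that the following holds on $G_i$.
\begin{enumerate}
\item[(a)] The remainder is connected. The explored part is obtained from $\mathfrak e(w_1\cdots w_i)$ by keeping, on each infinite boundary, only $A$ edges on either side of the base, and joining the loose ends in pairs by paths of boundary edges.
\item[(b)] If $\mathfrak e(w_1\cdots w_i)$ has infinite holes, then all holes of the remainder have perimeter at least $a_n$, for a deterministic sequence $a_n\to\infty$ depending on $i$.
\end{enumerate}
By (a), the edge peeled next in $\mathfrak e(w_1\cdots w_i)$ is also an edge of the finite explored part, and we peel it. Given the exploration so far, the remainder is uniform among triangulations of its type with rooted holes. Its genus, its size and each entry of its profile differ from the initial ones by $O(1)$. So \emph{every} choice of one possible remainder type for each $n$ is admissible. Consequently, the limits in Propositions~\ref{prop:ratio} and~\ref{prop:sep} hold uniformly over these types.

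We now define $G_{i+1}$, and check that $\liminf\Pf(G_{i+1}\mid G_i)$ is at least the entry of \eqref{eq:table} for $w_{i+1}$. Let $(g,s,\m)$ describe the remainder, rooted at the peeled edge. Below, $J_n$ is a sequence tending to infinity slowly enough.

\smallskip\noindent\textbf{Case 1: $w_{i+1}\ne\mathsf M_\infty$.} We require the same step to occur. Its probability is
\[
\frac{Z_g(s+j+1;\m-\one_j)}{Z_g(s;\m)}\qquad\text{or}\qquad\frac{Z_g(s+1-v;\m-\rr)}{Z_g(s;\m)},
\]
since any other holes are too long to be involved. By Proposition~\ref{prop:ratio}, this converges to the required entry.

\smallskip\noindent\textbf{Case 2: $w_{i+1}=\mathsf M_\infty$ and the hole of $\mathfrak e(w_1\cdots w_i)$ is finite.} Then $s$ is fixed and there is no other hole. We require a merge with a boundary of perimeter larger than $J_n$. By Proposition~\ref{prop:ratio}, its probability is
\[
\sum_{j>J_n}\frac{Z_g(j+s+1;\m-\one_j)}{Z_g(s;\m)}=(1+o(1))\frac{\beta^{s+1}}{C_s}\sum_{j>J_n}\frac{jm_j}n\longrightarrow\frac{\mu_\infty\beta^{s+1}}{C_s}.
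\]

\smallskip\noindent\textbf{Case 3: $w_{i+1}=\mathsf M_\infty$ and the holes of $\mathfrak e(w_1\cdots w_i)$ are infinite.} We accept every outcome except the following three.
\begin{itemize}
\item A separating split. By Proposition~\ref{prop:sep}, its probability tends to $2\sum_vW_v\beta^{1-v}$.
\item A merge with a boundary of perimeter at most $J_n$. Its probability tends to $\sum_jq_j\beta^{j+1}$.
\item A non-separating step that lands on a corner of a hole, if this corner is within distance $3A$ of the root vertex in the explored part, or within $\sqrt{a_n}$ steps of the peeled edge along its hole.
\end{itemize}
The last item concerns $O(\sqrt{a_n})$ corners. For a given corner of the peeled hole, the probability is at most $4/a_n$, by Lemma~\ref{lem:topology}(i). For a given corner of another hole, it is at most $1/a_n$, by invariance under rerooting that hole. So the last item has probability $o(1)$. By \eqref{eq:one}, the accepted outcomes have probability $\kappa+o(1)$.

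For an accepted outcome, the third vertex lies either on a new long boundary, or on one of the joining paths in (a), more than $A$ edges away from its ends. Hence (a) still holds, with this vertex as the base of the new infinite boundary. Property (b) holds with $\sqrt{a_n}$ in place of $a_n$. In Cases 1 and 2, both properties are immediate.

\smallskip
Altogether, $\liminf\Pf(G_k)\ge\Pf(w)$. On $G_k$, the ball of radius $r$ in $(\Tn,e_1^n)$ equals that of $\mathfrak e(w)$. For large $n$, the events $G_k$ of two distinct words of $\mathcal W$ are disjoint, as they require incompatible outcomes at the first letter where the words differ. Since $\mathcal W$ has probability at least $1-\varepsilon$, the total variation distance between the laws of the balls of radius $r$ in $(\Tn,e_1^n)$ and in $\Tlim p$ is at most $\varepsilon+o(1)$. This proves the convergence. The infinite faces were counted in Section~\ref{sec:infinite}.
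\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Here $q_j=0$ for $j\ge1$, and $\mu_\infty=\alpha$. The third item is contained in Theorem~\ref{thm:boundary}. In the other two, $\kappa=0$. So \eqref{eq:table} gives the peeling transitions of the half-plane triangulation with weights $\lambda=q_0$ and $\beta$. Writing $R=1+8h$, we get $q_0=h(1+8h)^{-3/2}$ from \eqref{eq:R}.

If $\alpha=0$, then $\eta=3$, and \eqref{eq:x} gives $U=3(1-x)/(3-2x)$. So $R=3-2x$, $x=1-4h$ and $\beta=8+\frac1h$. The relation $UF_0(x)=1-2\theta$ is then \eqref{eq:BL}.

If $\theta=0$, then $x=0$, $U=1-\alpha$ and $\eta=3-\alpha$. So $R=\frac{3-\alpha}{1+\alpha}$, which gives the stated value of $h$, and $\beta=4R=32h+4$.
\end{proof}

\section{Local limit from a uniform edge}

\begin{proof}[Proof of Theorem~\ref{thm:middle}]
Oriented edges of a triangulation correspond to edge sides of its dual. Insert a leaf at the side corresponding to $e^n$, and root at the new boundary edge. Let $\mathsf J_n\ge0$ be the perimeter of the boundary that contained the origin of $e^n$. By \eqref{eq:remy} and Proposition~\ref{prop:ratio},
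\[
\Pf(\mathsf J_n=j)=\frac{Z_g(j+1;\m-\one_j)}{2E\,N_g(\m)}\to\frac{q_jC_{j+1}}{2\eta}.
\]
By \eqref{eq:edges}, $\mathsf J_n$ converges in distribution to $\mathsf J$ in $\{0,1,\dots,\infty\}$.

Given $\mathsf J_n=j$, the new triangulation is uniform among those counted by $Z_g(j+1;\m-\one_j)$. These triples are admissible for every choice of $j=j_n$. Theorem~\ref{thm:boundary} thus applies whenever $j_n$ converges in $\{0,1,\dots,\infty\}$, and so the new triangulation converges to $\Tlim{\mathsf J+1}$. We recover $(\Tn,e^n)$ by contracting the root edge, which is continuous for the local topology.
\end{proof}

\begin{remark}\label{rem:half}
Suppose that $g_n/n\to\frac12$, so that $V/E\to0$. The expected inverse degree of the origin of $e^n$ is $V/(2E)$. So this degree tends to infinity in probability, and there is no local limit.

The same happens at the root of any boundary of perimeter $j+1\ge2$. Indeed, create the root by inserting a leaf in a dual face with $j$ leaves. The root vertex has degree at most $K$ only if the chosen edge side is one of the $K$ sides next to a leaf, in a prescribed direction. By \eqref{eq:degrees}, applied to the type before insertion, this has probability at most $Kj/\delta_j\le KV/E\to0$.
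\end{remark}

\begin{thebibliography}{99}
\bibitem{Ang} O. Angel. Growth and percolation on the uniform infinite planar triangulation. \emph{Geom. Funct. Anal.} 13 (2003).
\bibitem{ACCR} O. Angel, G. Chapuy, N. Curien and G. Ray. The local limit of unicellular maps in high genus. \emph{Electron. Commun. Probab.} 18 (2013).
\bibitem{AR} O. Angel and G. Ray. Classification of half-planar maps. \emph{Ann. Probab.} 43 (2015).
\bibitem{AS} O. Angel and O. Schramm. Uniform infinite planar triangulations. \emph{Comm. Math. Phys.} 241 (2003).
\bibitem{BF} O. Bernardi and \'E. Fusy. Bijections for planar maps with boundaries. \emph{J. Combin. Theory Ser. A} 158 (2018).
\bibitem{Bet} J. Bettinelli. Slit-slide-sew bijections for bipartite and quasibipartite plane maps. arXiv:1811.07845.
\bibitem{BudHyp} T. Budzinski. The hyperbolic Brownian plane. \emph{Probab. Theory Related Fields} 171 (2018).
\bibitem{BudGeo} T. Budzinski. Infinite geodesics in hyperbolic random triangulations. arXiv:1804.07711.
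\bibitem{BudGen} T. Budzinski. Local limits of random bipartite maps in high genus: the general case. arXiv:2403.04524.
\bibitem{BL} T. Budzinski and B. Louf. Local limits of uniform triangulations in high genus. \emph{Invent. Math.} 223 (2021).
\bibitem{BL2} T. Budzinski and B. Louf. Local limits of bipartite maps with prescribed face degrees in high genus. \emph{Ann. Probab.} 50 (2022).
\bibitem{CMS} G. Chapuy, M. Marcus and G. Schaeffer. A bijection for rooted maps on orientable surfaces. \emph{SIAM J. Discrete Math.} 23 (2009).
\bibitem{Con} A. Contat. Last car decomposition of planar maps. arXiv:2205.10285.
\bibitem{Cur} N. Curien. Planar stochastic hyperbolic triangulations. \emph{Probab. Theory Related Fields} 165 (2016).
\bibitem{GJ} I. P. Goulden and D. M. Jackson. The KP hierarchy, branched covers, and triangulations. \emph{Adv. Math.} 219 (2008).
\bibitem{Kri} M. Krikun. Explicit enumeration of triangulations with multiple boundaries. \emph{Electron. J. Combin.} 14 (2007). arXiv:0706.0681.
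\bibitem{Lio} T. Lions. Local limits of uniform triangulations with boundaries in high genus. arXiv:2603.05491.
\bibitem{Lio2} T. Lions. Typical distances in high-genus triangulations. arXiv:2606.27357.
\bibitem{Rem} J.-L. R\'emy. Un proc\'ed\'e it\'eratif de d\'enombrement d'arbres binaires et son application \`a leur g\'en\'eration al\'eatoire. \emph{RAIRO Inform. Th\'eor.} 19 (1985).
\end{thebibliography}

\end{document}
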